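\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\newtheorem{THM}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\At}{\operatorname{At}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
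\title[Deformations of non-uniruled varieties]
{Noncommutative projective deformations of non-uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a vanishing theorem for tensors on the Atiyah bundle of a polarized
non-uniruled variety with arbitrary normal singularities. We deduce that every
graded associative deformation of the homogeneous coordinate ring of a
non-uniruled complex variety, normal or not, agrees in large degrees with a
twisted homogeneous coordinate ring.
\end{abstract}
\maketitle

\section{Introduction}

Let $R=\bigoplus_{d\geq0}R_d$ be a finitely generated commutative graded domain
with $R_0=\C$. Let $(\Lambda,\fm)$ be a complete noetherian local commutative
$\C$-algebra with residue field $\C$. A \emph{graded deformation} of $R$ over
$\Lambda$ is a graded associative $\Lambda$-algebra $A$ with finite free
components, together with an isomorphism $A/\fm A\simeq R$.

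For $\Lambda=\C[[h]]$ the generic fiber $A[h^{-1}]$ is the coordinate ring of a
noncommutative projective variety degenerating to $X=\Proj R$. Its skew field of
functions consists of the fractions $ab^{-1}$, with $a$ and $b$ homogeneous of
the same degree. If this skew field is commutative, the deformation is called
\emph{birationally commutative}. The basic examples are the twisted homogeneous
coordinate rings of Artin and Van den Bergh~\cite{av},
$$B(\cX,\cL,\sigma)=\bigoplus_{d\geq0}
H^0(\cX,\cL\otimes\sigma^*\cL\otimes\dots\otimes(\sigma^{d-1})^*\cL),$$
where $\cL$ is a line bundle on a scheme $\cX$ and $\sigma$ is an automorphism.

Which varieties $X$ have deformations that are not birationally commutative?
Artin~\cite{a} examined smooth surfaces from this point of view, and this was
part of the evidence for his conjectural birational classification of
noncommutative surfaces, see also~\cite{sv}. The skew fields on his list which
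are not finite over their centers all come from rational or ruled surfaces.
Abelian and K3 surfaces do not contribute, although they are symplectic.
One expects that in every dimension only uniruled varieties contribute. Nothing
forces a commutative degeneration to be smooth, or even normal, so the expectation
should be tested without conditions on singularities. We prove it in this generality.

To first order, the question is whether a bivector field on $X$ lifts to a
bivector field of degree zero on the cone over $X$. Such lifts were studied
by Polishchuk~\cite{p}, Kontsevich~\cite{k} and Kaledin~\cite{ka1}.
Miyaoka's semipositivity theorem~\cite{m} excludes tensor fields of negative degree
on the cone over a non-uniruled variety, but does not decide the case of degree
zero. For smooth $X$ there is a structure theory of polyvector fields, due to
Demailly~\cite{dem} and Loray, Pereira and Touzet~\cite{lpt}. It cannot be
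applied directly to singular $X$, since polyvector fields may acquire poles on a
resolution. Sections 2 and 3 are devoted to the following theorem, which allows
such poles.

\begin{THM}\label{thm:vanishing}
Let $X$ be a normal complex projective variety of positive dimension which is
not uniruled. Let $L$ be an ample line bundle, and let
$$0\to\cO_U\to\At(L)\to T_U\to0$$
be its Atiyah sequence on the smooth locus $U$. Then for every $p\geq1$ the map
$$H^0(U,\At(L)^{\otimes p})\to H^0(U,T_U^{\otimes p})$$
is zero.
\end{THM}

The proof follows Enoki's method~\cite{e}, see also Guenancia~\cite{g}: Yau's
theorem provides K\"ahler metrics on a resolution whose Ricci curvature is almost
nonpositive. On the Atiyah bundle we put a metric of the kind used by
Tian~\cite{t}, giving a small weight to the subbundle $\cO$. This makes the
curvature negative in the tangent directions. We have no convergence result for
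the K\"ahler metrics, and the main observation is that none is needed. It
suffices to control them outside a set of small measure.

In Section 4 we pass from first order to all orders and obtain our main result.

\begin{THM}\label{thm:main}
Suppose that $R$ is generated in degree one and that $X=\Proj R$ is not uniruled.
Let $A$ be a graded deformation of $R$ over $\Lambda$. Then there exist a flat
projective $\Lambda$-scheme $\cX$ with closed fiber $X$, a line bundle $\cL$
on $\cX$ extending $\cO_X(1)$, a $\Lambda$-automorphism $\sigma$ of $\cX$ which is
the identity on $X$, and an injective homomorphism of graded algebras
$$A\to B(\cX,\cL,\sigma)$$
which is bijective in large degrees.
\end{THM}

It follows that, whatever the degrees of the generators of $R$, a deformation
over $\C[[h]]$ is birationally commutative unless $X$ is uniruled
(Corollary~\ref{crl:bir}). In particular, Artin's conjecture holds for every
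noncommutative surface which degenerates in this sense to an integral non-ruled
surface, however singular. Conversely, every birationally ruled variety of
dimension at least two has a model with a deformation which is not birationally
commutative (Proposition~\ref{prp:ruled}).

This answers the question above up to birational equivalence for surfaces, and
up to generically finite covers in higher dimensions. We do not classify the
deformations of uniruled varieties, and we do not prove Artin's conjecture for
them.

\section{Preliminaries}

Varieties are integral and defined over $\C$. A vector field on a scheme is a
$\C$-linear derivation of its structure sheaf. The curvature form of a Hermitian
line bundle with a local frame $e$, $|e|^2=\exp(-\varphi)$, is $\ddb\varphi$.

\subsection{K\"ahler manifolds}

We use three standard facts about a compact connected K\"ahler manifold
$(M,\omega)$ of dimension $n$.

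\subsubsection{Mean values}\label{sss:mean}
If $v$ is a smooth real function with $\ddb v\geq-C\omega$, then $\sup v$ exceeds
the mean value of $v$ by at most a constant depending only on $M,\omega,C$.
This follows from Green's formula.

\subsubsection{Yau's theorem}\label{sss:yau}
For a smooth real function $F$ with $\int e^F\omega^n=\int\omega^n$ there is a
smooth real function $u$ such that
$$\omega+\ddb u>0,\qquad(\omega+\ddb u)^n=e^F\omega^n,\qquad\sup u=0.$$
Moreover, $\sup|u|$ is bounded in terms of $M$, $\omega$ and $\sup F$.
See~\cite{y}, and~\cite{ko} for a stronger form of the bound.

\subsubsection{Bochner's inequality}\label{sss:bochner}
Let $K$ be the mean curvature of a Hermitian holomorphic vector bundle, that is,
the trace of its curvature with respect to $\omega$. For a nonzero holomorphic
section $\tau$ one has
$$\int_M\frac{\langle K\tau,\tau\rangle}{|\tau|^2}\,\omega^n\geq0.$$
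Indeed, for $a>0$ one has
$\tr_\omega\ddb\log(|\tau|^2+a)\geq-\langle K\tau,\tau\rangle/(|\tau|^2+a)$.
Integrate this and let $a$ tend to zero.

\subsection{Atiyah bundles}

The Atiyah bundle $\At(L)$ of a line bundle $L$ on a smooth variety is the sheaf
of first order differential operators on $L$. Equivalently, it is the sheaf of
degree zero derivations of $\bigoplus_{d\in\Z}L^d$. For $k>0$ there is an
isomorphism $\At(L)\simeq\At(L^k)$ compatible with the symbol maps to $T$.

Let $\alpha$ be a smooth closed real $(1,1)$-form. Define $\At(\alpha)$ as the
sheaf of pairs $(b,v)$, where $v$ is a holomorphic vector field and $b$ is a
smooth function such that $b-v(\varphi)$ is holomorphic whenever
$\alpha=\ddb\varphi$ locally. This is a holomorphic vector bundle whose
underlying smooth bundle is $\cO\oplus T$. If $\alpha$ is the curvature of
a metric on $L$, with Chern connection $\nabla$, then $(b,v)\mapsto b+\nabla_v$
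identifies $\At(\alpha)$ with $\At(L)$. A smooth real function $w$ defines a
holomorphic isomorphism
\begin{equation}\label{eq:change}
\At(\alpha)\to\At(\alpha+\ddb w),\qquad(b,v)\mapsto(b+v(w),v).
\end{equation}

For a K\"ahler form $\omega$ and $\lambda>0$, equip $\At(\omega)$ with the metric
\begin{equation}\label{eq:metric}
|(b,v)|^2=\lambda^2|b|^2+|v|^2_\omega.
\end{equation}
The next calculation is well known, cf.~\cite{t}.

\begin{lem}\label{lem:curvature}
The mean curvature of the metric \eqref{eq:metric} preserves the smooth
decomposition $\cO\oplus T$. It equals $n\lambda^2$ on $\cO$ and
$\Ric(\omega)-\lambda^2$ on $T$.
\end{lem}

\begin{proof}
Choose coordinates centered at a given point and a potential
$\varphi=|z|^2+O(|z|^4)$ of $\omega$. Write subscripts for its partial derivatives.
The sections $e_0=(\lambda^{-1},0)$ and $e_j=(\varphi_j,\partial_j)$ form a
holomorphic frame, with Gram matrix
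$$H_{0\bar0}=1,\qquad H_{j\bar0}=\lambda\bar z_j+O(|z|^3),\qquad
H_{j\bar k}=\varphi_{j\bar k}+\lambda^2\bar z_jz_k+O(|z|^4).$$
At the origin the mean curvature is
$$K_{a\bar b}=\sum_l\Bigl(-\partial_l\bar\partial_lH_{a\bar b}
+\sum_c\partial_lH_{a\bar c}\,\bar\partial_lH_{c\bar b}\Bigr).$$
Substitution gives $K_{0\bar0}=n\lambda^2$, $K_{j\bar0}=0$ and
$K_{j\bar k}=-\sum_l\varphi_{j\bar kl\bar l}-\lambda^2\delta_{jk}$.
The first term of the last expression is the Ricci tensor.
\end{proof}

\section{Tensors on the Atiyah bundle}

In this section we prove Theorem~\ref{thm:vanishing}. Put $n=\dim X$.

\subsection{}\label{ss:setup}
Choose a resolution $f:M\to X$ which is the blow-up of an ideal cosupported on the
singular locus. We identify $U$ with its preimage. The complement $E=M\setminus U$
is a reduced divisor, possibly empty. It supports an effective divisor $E'$
such that $-E'$ is $f$-ample. After replacing $L$ by a power, we may assume that
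$L$ is very ample and that $L_1=f^*L(-E')$ is ample. Since $X$ is normal, $f(E)$ has
codimension at least two, and therefore
\begin{equation}\label{eq:exceptional}
E\cdot(f^*L)^{n-1}=0.
\end{equation}
The manifold $M$ is not uniruled. By Boucksom, Demailly, P\u aun and
Peternell~\cite{bdpp}, this is equivalent to pseudoeffectivity of $K_M$.

Fix metrics on $f^*L$ and $L_1$ with curvature forms $\omega_0\geq0$ and
$\omega_1>0$. On $U$ we have $\omega_1=\omega_0+\ddb\psi$, where $\psi$ is the
logarithm of the squared norm of the canonical section of $\cO(E')$. For
$0<\delta\leq1/2$ put
$$\omega_\delta=(1-\delta)\omega_0+\delta\omega_1,\qquad
V_\delta=\int_M\omega_\delta^n.$$
The forms $\omega_\delta$ are K\"ahler. Their volumes are bounded, and they are
bounded away from zero because $L^n>0$.

Below, $C$ denotes various positive constants depending only on the choices made
so far. In particular, they do not depend on $\delta$ or on the parameters
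$\varepsilon,\eta,\lambda$ introduced later.

\subsection{Construction of metrics}

For a K\"ahler form $\omega$, let $\rho_\omega$ be the pointwise maximum of zero
and the eigenvalues of $\Ric(\omega)$ with respect to $\omega$.

\begin{prp}\label{prp:metrics}
For every $\delta\in(0,1/2]$ there is a K\"ahler form
$\omega=\omega_\delta+\ddb u$ such that the probability measure
$\mu=\omega^n/V_\delta$ satisfies the following conditions.
\begin{itemize}
\item[1.] $\mu\leq C\omega_1^n$.
\item[2.] $\int_M(\tr_\omega\omega_1+|\partial u|_\omega^2)\,d\mu\leq C$.
\item[3.] $\int_M\rho_\omega\,d\mu\leq\delta$.
\end{itemize}
\end{prp}

\begin{proof}
Give $K_M$ the metric induced by $\omega_1$. Its curvature is
$\theta=-\Ric(\omega_1)$. Let $\varepsilon\in(0,1]$ be rational. The class
$K_M+\varepsilon L_1$ is big, so for some $m>0$ the line bundle
$m(K_M+\varepsilon L_1)$ has a nonzero section $s$. Scale it so that
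$|s|^2\leq1/2$. For $0<\eta<1/4$ put
$$g=\log(|s|^2+\eta)<0,\qquad\chi=\frac{|s|^2}{|s|^2+\eta}.$$
The function $x\mapsto\log(e^x+\eta)$ is convex. Hence
\begin{equation}\label{eq:g}
\tfrac1m\,\ddb g\geq-\chi(\theta+\varepsilon\omega_1)\geq-C\omega_1
\end{equation}
away from the zeros of $s$, and by continuity everywhere.

Let $\mu$ be the probability measure proportional to $e^{g/m}\omega_1^n$.
Condition 1 follows from \eqref{eq:g}, \ref{sss:mean} and Jensen's inequality.
By \ref{sss:yau} there is a K\"ahler form $\omega=\omega_\delta+\ddb u$ with
$\omega^n=V_\delta\mu$ and $\sup u=0$.

The integral
$\int\tr_\omega\omega_1\,d\mu=nV_\delta^{-1}\int\omega_1\wedge\omega_\delta^{n-1}$
is bounded. Integration by parts gives
$$\int|\partial u|^2_\omega\,d\mu
=\frac n{V_\delta}\int(-u)(\omega-\omega_\delta)\wedge\omega^{n-1}
\leq n\int(-u)\,d\mu\leq C\int(-u)\,\omega_1^n.$$
The last integral is bounded by \ref{sss:mean}, since $\ddb u\geq-C\omega_1$.
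This proves condition 2.

By \eqref{eq:g},
$$\Ric(\omega)=-\theta-\tfrac1m\,\ddb g
\leq-(1-\chi)\theta+\varepsilon\chi\omega_1
\leq\bigl(\varepsilon+C(1-\chi)\bigr)\omega_1.$$
Consequently
\begin{equation}\label{eq:rho}
\int\rho_\omega\,d\mu\leq C\varepsilon+C\int(1-\chi)\,\omega_1\wedge\omega^{n-1}.
\end{equation}
Fix $\varepsilon$ so that the first term is at most $\delta/2$, and fix $m$ and $s$.
It remains to show that the second term tends to zero with $\eta$.

As $\delta$ is now fixed, condition 1 and \ref{sss:yau} bound $\sup|u|$
independently of $\eta$. Write $\omega^{n-1}=\omega_\delta^{n-1}+\ddb u\wedge S$,
where $S=\sum_{j=0}^{n-2}\omega^j\wedge\omega_\delta^{n-2-j}$ is closed and
positive. Integrating by parts and using \eqref{eq:g}, we get
\begin{align*}
\int(-g)\,\omega_1\wedge\omega^{n-1}
&=\int(-g)\,\omega_1\wedge\omega_\delta^{n-1}
-\int(u-\inf u)\,\ddb g\wedge\omega_1\wedge S\\
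&\leq\int(-\log|s|^2)\,\omega_1\wedge\omega_\delta^{n-1}
+Cm\sup|u|\int\omega_1^2\wedge S.
\end{align*}
The last integral depends only on cohomology classes. Thus the left hand side
is bounded independently of $\eta$. Treating separately the sets where
$|s|^2\geq\sqrt\eta$ and where $|s|^2<\sqrt\eta$, one finds
$$1-\chi\leq\sqrt\eta+\frac{-g}{-\log(2\sqrt\eta)}.$$
So the second term of \eqref{eq:rho} tends to zero, and condition 3 holds for
small $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

Suppose that $\tau\in H^0(U,\At(L)^{\otimes p})$ has nonzero image $\tau_0$ in
$H^0(U,T^{\otimes p})$. View $\tau$ as a meromorphic section of
$\At(\omega_0)^{\otimes p}$ on $M$, with poles of order at most $N_0$ along $E$.
From now on the constants may also depend on $\tau$.

Let $\omega$ be given by Proposition~\ref{prp:metrics}. On $U$ we have
$\omega=\omega_0+\ddb w$, where $w=\delta\psi+u$. Use \eqref{eq:change} to carry
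$\tau$ to a section $\tau'$ of $\At(\omega)^{\otimes p}$ over $U$. Its component in
$T^{\otimes p}$ is still $\tau_0$.

Near a point of $E$, let $\varphi_0$ and $\varphi$ be potentials of $\omega_0$ and
$\omega$, and let $\zeta$ be an equation of $E'$. In the corresponding holomorphic
trivializations, \eqref{eq:change} takes the form
$$(a,v)\mapsto(a+v(w+\varphi_0-\varphi),v).$$
The function $w+\varphi_0-\varphi$ is the sum of $\delta\log|\zeta|^2$ and a
pluriharmonic function. So this map has at most simple poles along $E$.
Therefore $\tau'$ is a holomorphic section of $\At(\omega)^{\otimes p}(NE)$, where
$N=N_0+p$ does not depend on $\delta$.

\subsubsection{The integral inequality}
Give $\At(\omega)$ the metric \eqref{eq:metric} with $\lambda\leq1$, and put
$$\beta=1-|\tau_0|^2/|\tau'|^2.$$
This function is defined almost everywhere and takes values in $[0,1]$.
By Lemma~\ref{lem:curvature}, the mean curvature of $\At(\omega)$ is at most
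$\rho_\omega-\lambda^2+(n+1)\lambda^2P$, where $P$ is the orthogonal projection
onto $\cO$. On the $p$-th tensor power, the sum of the $p$ copies of $P$ vanishes
on $T^{\otimes p}$ and is at most $p$ on its orthogonal complement. Hence the mean
curvature $K$ of the tensor power satisfies
$$\langle K\tau',\tau'\rangle/|\tau'|^2\leq
p\bigl(\rho_\omega-\lambda^2+(n+1)\lambda^2\beta\bigr).$$
Fix a metric on $\cO(E)$, with curvature $\theta_E$. By \eqref{eq:exceptional},
$$\int\tr_\omega\theta_E\,d\mu
=\frac n{V_\delta}\int\theta_E\wedge\omega_\delta^{n-1}\leq C\delta.$$
Apply \ref{sss:bochner} to $\tau'$ and use condition 3 of
Proposition~\ref{prp:metrics}. The result is
\begin{equation}\label{eq:main}
\lambda^2\Bigl(1-(n+1)\int\beta\,d\mu\Bigr)\leq C\delta.
\end{equation}

\subsubsection{An estimate in measure}
We claim that $\int\beta\,d\mu$ tends to zero with $\lambda$, uniformly in $\delta$.

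Let $\kappa>0$. By condition 1 there is a compact set $\Omega\subset U$,
independent of $\delta$, on which $\tau_0$ does not vanish and which satisfies
$\mu(\Omega)\geq1-\kappa$. By condition 2 there is a subset $G\subset\Omega$,
depending on $\delta$, with $\mu(G)\geq1-2\kappa$, on which
$$\tr_\omega\omega_1+|\partial u|^2_\omega\leq C/\kappa.$$
In the rest of this paragraph all bounds depend on $\kappa$, but not on $\delta$
or $\lambda$. On $G$, the eigenvalues of $\omega$ with respect to $\omega_1$ are
bounded away from zero. Their product is bounded above by condition 1, so each of
them is bounded above as well. It follows that on $G$ the norm $|\tau_0|$ is bounded
away from zero and $|\partial w|_\omega$ is bounded. The components of $\tau$ with
respect to the smooth decomposition $\At(\omega_0)=\cO\oplus T$ are bounded on
$\Omega$. By \eqref{eq:change}, the components of $\tau'$ are bounded on $G$ in
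the metric with $\lambda=1$. Every component other than $\tau_0$ has at least one
factor in $\cO$. Therefore $\beta\leq C_\kappa\lambda^2$ on $G$, and
$$\int\beta\,d\mu\leq2\kappa+C_\kappa\lambda^2.$$
This proves the claim.

Now fix $\lambda>0$ such that $(n+1)\int\beta\,d\mu\leq1/2$ for all $\delta$.
Then \eqref{eq:main} gives $\lambda^2\leq2C\delta$ for all $\delta\in(0,1/2]$,
a contradiction. \qed

\section{Application: graded deformations}

We will localize a graded deformation on $X$ and show that its degree zero part
is commutative. The first nonzero commutator is a bivector field. To lift this
field to the Atiyah bundle, we have to remove the twist by an automorphism which
has accumulated at lower orders. This requires extending vector fields to
deformations of $X$, so we begin with that.

In this section Artin rings are local $\C$-algebras with residue field $\C$.
A small extension is a surjection $\Lambda\to\Lambda'=\Lambda/(t)$ of Artin rings
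with $0\neq t\in\fm$ and $t\fm=0$.

\subsection{Vector fields}

The first lemma is a version of the theorem of Nishi and Matsumura,
see~\cite{b}. We give a proof because our schemes need not be normal or irreducible.

\begin{lem}\label{lem:cover}
Let $X$ be a connected reduced projective scheme with no uniruled irreducible
component. There is a finite \'etale surjection $J\times Y\to X$, where $J$ is an
abelian variety, possibly zero, and $Y$ is a connected reduced projective scheme
with no nonzero vector fields.
\end{lem}

\begin{proof}
The vector fields on $X$ form the Lie algebra of the algebraic group $J=\Aut^0(X)$.
A subgroup $\GG_a$ or $\GG_m$ of $J$ would act nontrivially on some irreducible
component, which would then be uniruled. By Chevalley's theorem $J$ is therefore
an abelian variety. If $J=0$, take $Y=X$.

Suppose that $J\neq0$. By the rigidity lemma, an abelian subvariety fixing a point
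of $X$ acts trivially. So the orbit maps $a_x:J\to X$ are finite. Let $L$ be ample
on $X$. Then $x\mapsto[a_x^*L]$ is a morphism $X\to\Pic(J)$, equivariant for the
action of $J$ on $\Pic(J)$ by pullback along translations. Its image lies in one
connected component, which consists of ample classes. This component is a single
orbit $J/\Gamma$ with $\Gamma$ finite. If $Y$ is the fiber over the origin, the action
map $J\times Y\to X$ is a base change of $J\to J/\Gamma$. Thus it is finite \'etale.

Replace $Y$ by a connected component. It satisfies the hypotheses of the lemma
and has smaller dimension than $X$. We conclude by induction.
\end{proof}

For a flat deformation $\cX$ of a scheme over an Artin ring $\Lambda$ and a finite
$\Lambda$-module $N$, let $\Theta(N)$ be the module of global $\Lambda$-linear
derivations $\cO_\cX\to N\otimes_\Lambda\cO_\cX$.

\begin{lem}\label{lem:lift}
Let $J$ and $Y$ be as in Lemma~\ref{lem:cover}, and let $\cX$ be a flat deformation
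of $J\times Y$ over an Artin ring $\Lambda$. Then the functor $\Theta$ preserves
surjections.
\end{lem}

\begin{proof}
Let $r:J\times Y\to Y$ be the projection. We first show, by induction on the
length of $\Lambda$, that $r_*\cO_\cX$ is a flat deformation of $\cO_Y$. For a small
extension $\Lambda\to\Lambda'$, with $\cX'=\cX\otimes_\Lambda\Lambda'$, there is an
exact sequence
$$0\to\cO_Y\xrightarrow{t}r_*\cO_\cX\to r_*\cO_{\cX'}\to
H^1(J,\cO_J)\otimes\cO_Y.$$
The last map is a $\Lambda$-linear derivation into a module killed by $\fm$. By the
induction hypothesis it factors through a derivation of $\cO_Y$. It vanishes,
since $Y$ has no nonzero vector fields. The local criterion of flatness completes
the induction step.

Thus $r$ extends to a morphism $r:\cX\to\cY$ of flat deformations. This morphism is
proper, and it is smooth by the fiberwise criterion. By Deligne's
theorem~\cite[5.5]{del}, the Hodge sheaves of a smooth proper morphism in
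characteristic zero are locally free and commute with base change, and its Hodge
spectral sequence degenerates. So $r_*\Omega^1_{\cX/\cY}$ is a subbundle of the first
relative de Rham cohomology. Topologically $r$ is a product. By the relative
Poincar\'e lemma and GAGA, the de Rham bundle is therefore
$H^1(J,\C)\otimes\cO_\cY$.

The resulting morphism from $\cY$ to a Grassmannian sends the underlying space to
one point. It factors through an affine chart, and hence through the spectrum of
$H^0(\cO_\cY)=\Lambda$. Thus $r_*\Omega^1_{\cX/\cY}$ is a trivial bundle.
The map $r^*r_*\Omega^1_{\cX/\cY}\to\Omega^1_{\cX/\cY}$ is an isomorphism, because it
is one modulo $\fm$. So $T_{\cX/\cY}$ is trivial. Every vector field on $J\times Y$
belongs to $\Lie J$, and we conclude that $\Theta(\Lambda)\to\Theta(\C)$ is surjective.

The functor $\Theta$ is left exact. Induction on the length of $N$, using exact
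sequences $0\to N_1\to N\to\C\to0$, now shows that the natural map
$N\otimes_\Lambda\Theta(\Lambda)\to\Theta(N)$ is surjective for every $N$.
This implies the lemma.
\end{proof}

\subsection{Bivector fields}

We need Theorem~\ref{thm:vanishing} in the following form, which does not require
normality.

\begin{prp}\label{prp:bivector}
Let $X$ be a reduced projective scheme with no uniruled irreducible component.
Let $L$ be an ample line bundle with local frames $s_i$ on an open cover $U_i$, and
write $s_i=g_{ij}s_j$. Let $\{\ ,\ \}$ be a skew-symmetric biderivation of $\cO_X$.
Suppose that there are vector fields $Z_i$ on $U_i$ with
\begin{equation}\label{eq:cocycle}
Z_i-Z_j=g_{ij}^{-1}\{g_{ij},-\}.
\end{equation}
Then $\{\ ,\ \}=0$.
\end{prp}

\begin{proof}
In characteristic zero derivations preserve minimal prime ideals. So we may
assume that $X$ is integral, of dimension $n\geq1$. Let $X^\nu$ be its normalization.
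By Seidenberg's theorem~\cite{s}, a derivation of a noetherian domain containing
$\mathbb Q$ preserves its integral closure. Hence the fields $Z_i$, and the fields
$\{a,-\}$ for local sections $a$ of $\cO_X$, are regular on $X^\nu$.

The bracket is regular on the smooth locus $U$ of $X^\nu$ as well,
cf.~Kaledin~\cite{ka2}. It suffices to check this at a point of codimension one.
Let $x$ be a uniformizer there. Choose local sections $y_1,\dots,y_{n-1}$ of $\cO_X$
whose residues form a transcendence basis of the residue field. Then $dx$ and the
$dy_k$ form a basis of the module of differentials at this point. The functions
$\{y_k,y_l\}$ and $\{y_k,x\}$ are regular, and $\{x,x\}=0$.

Extend the bracket to $\bigoplus_{d\in\Z}L^d$ over $U$ by the rule
$\{s_i,a\}=Z_i(a)s_i$ for $a\in\cO_U$. By \eqref{eq:cocycle} the extensions agree on
overlaps. We obtain a biderivation of degree zero, that is, a section of
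$\At(L)^{\otimes2}$ over $U$. Its image in $T_U^{\otimes2}$ is the original bracket.
This image is zero by Theorem~\ref{thm:vanishing}.
\end{proof}

\subsection{Localization}\label{ss:local}

Let $R$ and $X$ be as in Theorem~\ref{thm:main}, put $L=\cO_X(1)$, and let $A$ be a
graded deformation over an Artin ring $\Lambda$. We recall how to localize $A$,
cf.~\cite{kap}.

Let $s\in A$ be homogeneous of positive degree, with nonzero image $\bar s\in R$.
By flatness $s$ is not a zero divisor. Since $[A,A]\subset\fm A$, the operator
$[s,-]$ is nilpotent, so the powers of $s$ form an Ore set. Localization is exact.
Thus $A[s^{-1}]$ is flat over $\Lambda$, and its reduction is $R[\bar s^{-1}]$.
An element of $A[s^{-1}]$ is invertible as soon as its reduction is. It follows that
this ring depends only on the open set $\{\bar s\neq0\}\subset X$, and that these
rings form a presheaf on the basic open sets. The $\fm$-adic filtration shows that
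it is a sheaf.

We get a sheaf $\cA=\bigoplus_{d\in\Z}\cA_d$ of flat graded $\Lambda$-algebras on $X$,
with reduction $\bigoplus L^d$, and an injection $A\to H^0(X,\cA)$.
The construction commutes with passing to quotients of $\Lambda$.

\begin{prp}\label{prp:commutative}
The sheaf of algebras $\cA_0$ is commutative.
\end{prp}

\begin{proof}
We argue by induction on the length of $\Lambda$. Let
$\Lambda\to\Lambda'=\Lambda/(t)$ be a small extension, and assume that
$\cO'=\cA_0/t\cA_0$ is commutative. Then $\cX'=(X,\cO')$ is a flat deformation of
the scheme $X$ over $\Lambda'$. The formula
$$[a,b]=t\{\bar a,\bar b\},\qquad a,b\in\cA_0,$$
where a bar denotes reduction modulo $\fm$, defines a skew-symmetric biderivation of
$\cO_X$. We have to show that it vanishes.

Lift a basis of $R_1$ to elements $s_i\in A_1$, and put $U_i=\{\bar s_i\neq0\}$.
Conjugation by $s_i$ is a $\Lambda$-linear automorphism $\sigma_i$ of $\cA_0|_{U_i}$
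which is the identity modulo $\fm$. On overlaps, $\sigma_i$ is the composition of
$\sigma_j$ with conjugation by $s_is_j^{-1}\in\cA_0$. The reduction of this element
is the transition function $g_{ij}$ of $L$. Hence
\begin{equation}\label{eq:sigma}
\sigma_i(a)=\sigma_j(a)+t\,\xi_{ij}(\bar a),\qquad
\xi_{ij}=g_{ij}^{-1}\{g_{ij},-\}.
\end{equation}
The automorphism $\sigma_i$ is unipotent, so $D_i=\log\sigma_i$ is a derivation of
$\cA_0|_{U_i}$ with values in $\fm\cA_0$. Since $t\fm=0$, formula \eqref{eq:sigma} gives
\begin{equation}\label{eq:D}
D_i-D_j=t\,\xi_{ij}.
\end{equation}

The ideal $\fm$ is a $\Lambda'$-module, and flatness identifies the bimodule
$\fm\cA_0$ with $\fm\otimes_{\Lambda'}\cO'$. Moreover, $D_i$ vanishes on $t\cA_0$.
So $D_i$ is a derivation of the \emph{commutative} sheaf $\cO'|_{U_i}$ with values in
$\fm\otimes_{\Lambda'}\cO'$. By \eqref{eq:D}, the $D_i$ glue modulo $t$ to a global
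derivation
$$D':\cO'\to(\fm/\C t)\otimes_{\Lambda'}\cO'.$$

Let $q:J\times Y\to X$ be the cover provided by Lemma~\ref{lem:cover}. It extends
uniquely to a finite \'etale cover $\wt\cX'$ of $\cX'$. Derivations and
biderivations lift uniquely along \'etale maps, and we keep the same notation for
their lifts. Apply Lemma~\ref{lem:lift} to $\wt\cX'$ and the surjection
$\fm\to\fm/\C t$. It gives a global derivation $D$ on $\wt\cX'$, with coefficients in
$\fm$, which lifts $D'$. Then $D_i-D=tZ_i$ for vector fields $Z_i$ on $q^{-1}(U_i)$,
and $Z_i-Z_j=\xi_{ij}$ by \eqref{eq:D}.

The bundle $q^*L$ is ample. Each irreducible component of $J\times Y$ is finite and
surjective over $X$, and so is not uniruled. By Proposition~\ref{prp:bivector}
the bracket vanishes on $J\times Y$, and hence on $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

First let $\Lambda$ be an Artin ring. By Proposition~\ref{prp:commutative},
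$\cX=(X,\cA_0)$ is a flat deformation of $X$. As $\cA_0$ is commutative, the
automorphisms $\sigma_i$ agree on overlaps. They define an automorphism $\sigma$ of
$\cX$ which is the identity on $X$.

Let $\cL$ be $\cA_1$ with its left $\cA_0$-module structure. It is a line bundle with
frames $s_i$, and the right action is given by $s_ia=\sigma_i(a)s_i$. Since
$\cA_d=\cA_0s_i^d$ on $U_i$, the sheaf $\bigoplus_{d\geq0}\cA_d$ is the tensor algebra
of this bimodule. Its ring of global sections is $B(\cX,\cL,\sigma)$, and
\ref{ss:local} provides the required injection.

Choose $d_0$ so that $R_d=H^0(X,L^d)$ and $H^1(X,L^d)=0$ for $d\geq d_0$. For these
$d$, the module $H^0(X,\cA_d)$ is free over $\Lambda$ with reduction $R_d$.
Therefore it equals $A_d$. Note that $d_0$ depends only on $R$.

For general $\Lambda$, apply this to the rings $\Lambda/\fm^k$. We obtain a flat proper
formal scheme with an automorphism and with a line bundle which is ample on $X$.
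By Grothendieck's existence theorem~\cite[5.4.1, 5.4.5]{ega}, these data come from a
triple $(\cX,\cL,\sigma)$ with $\cX$ flat and projective over $\Lambda$. The theorem
on formal functions allows us to pass to the limit in each degree. \qed

\subsection{Consequences}

\begin{crl}\label{crl:bir}
Let $R$ be a finitely generated commutative graded domain with $R_0=\C$, not
necessarily generated in degree one. If $\Proj R$ is not uniruled, then every graded
deformation $A$ of $R$ over $\C[[h]]$ is birationally commutative.
\end{crl}

\begin{proof}
The $h$-adic filtration shows that $A$ is a graded noetherian domain, so its skew
field of functions is defined. Choose $e$ so that the Veronese subring $R^{(e)}$ is
generated by $R_e$. Since $ab^{-1}=(ab^{e-1})(b^e)^{-1}$, the algebras $A$ and
$A^{(e)}$ have the same skew field of functions. By Theorem~\ref{thm:main},
$A^{(e)}$ embeds in $B(\cX,\cL,\sigma)$. The scheme $\cX$ is integral, being flat and
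projective over $\C[[h]]$ with integral closed fiber. Let $F$ be its function field.
Then $B(\cX,\cL,\sigma)$ is a graded subring of the skew Laurent ring
$F[z^{\pm1};\sigma]$. So the skew field of functions of $A$ embeds in $F$.
\end{proof}

\begin{crl}
In the situation of Theorem~\ref{thm:main}, suppose that $X$ has no nonzero vector
fields. Then $A$ is commutative. This applies if a resolution of $X$ is of general
type or has no nonzero holomorphic one-forms.
\end{crl}

\begin{proof}
If $\sigma$ is the identity modulo $\fm^k$, then modulo $\fm^{k+1}$ it differs from
the identity by a vector field on $X$ with coefficients in $\fm^k/\fm^{k+1}$.
Thus $\sigma$ is the identity and $B(\cX,\cL,\sigma)$ is commutative. A variety of
general type has finitely many automorphisms. By the proof of Lemma~\ref{lem:cover},
a nonzero vector field on $X$ gives a surjection onto a nonzero abelian variety, and
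hence a nonzero one-form on any resolution.
\end{proof}

Finally, the usual Ore extensions give a converse for ruled varieties.

\begin{prp}\label{prp:ruled}
Let $Y$ be a projective variety of positive dimension. There is a graded domain $R$,
with $\Proj R$ birational to $Y\times\PP^1$, which has a graded deformation over
$\C[[h]]$ that is not birationally commutative.
\end{prp}

\begin{proof}
Let $S$ be a homogeneous coordinate ring of $Y$, and let $0\neq s\in S_1$. Extend a
nonzero derivation of $\C(Y)$ to $\C(Y)[s^{\pm1}]$ by sending $s$ to zero.
Multiplying by a homogeneous element of $S$ to clear denominators, we get a
derivation $\partial$ of $S$ of some degree $e>0$, with $\partial a\neq0$ for some
$a\in\C(Y)$. Put $R=S[z]$ with $\deg z=e$. The Ore extension
$$A=(S\otimes\C[[h]])[z;h\partial]$$
is a graded deformation of $R$. In its skew field of functions one has
$[zs^{-e},a]=h\,\partial(a)s^{-e}\neq0$.
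\end{proof}

A complex surface is uniruled exactly when it is birationally ruled. So
Corollary~\ref{crl:bir} and Proposition~\ref{prp:ruled} yield the following.

\begin{crl}
A complex projective surface has a birational model $\Proj R$ with a graded
deformation over $\C[[h]]$ that is not birationally commutative if and only if it is
birationally ruled.
\end{crl}

\end{document}
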